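\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{A greedy construction for translates of non-negative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda\subset[0,\infty)$ be an infinite set with no finite accumulation point. It is called type $2$ if, for some measurable $f:\R\to[0,\infty)$, the series $\sum_{\lambda\in\Lambda}f(x+\lambda)$ converges on a set of positive measure and diverges on another. Buczolich, Hanson, Maga and V\'ertesy proved by a random construction that such an $f$ can then be found among the characteristic functions of open sets.

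We give a one-page deterministic proof of their theorem. The open set is obtained by running once through the rational intervals and keeping those which decrease a certain integral.

We also deduce that the convergence set of any $f$ agrees almost everywhere with that of the characteristic function of an open set.
\end{abstract}

\section{Introduction}\label{secintro}

The subject of this note goes back to a problem of von Weizs\"acker \cite{W} and Haight \cite{H}:

{\it If $f$ is non-negative and measurable on $(0,\infty)$, must $\sum_{n=1}^\infty f(nx)$ be finite almost everywhere or else infinite almost everywhere?}

Buczolich and Mauldin \cite{BM} showed that the answer is no, and their counterexample is the characteristic function of an open set.

On a logarithmic scale the dilations become translations by the numbers $\log n$. Buczolich, Kahane and Mauldin \cite{BKM} replaced these numbers by a general discrete set. Throughout, $\Lambda$ is an infinite subset of $[0,\infty)$ having finitely many points in each bounded interval, and $\mu$ is Lebesgue measure. For a measurable $f:\R\to[0,\infty)$ put
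$$
s_f(x)=\sum_{\lambda\in\Lambda}f(x+\lambda),
$$
$$
C(f,\Lambda)=\{x:s_f(x)<\infty\},\qquad D(f,\Lambda)=\{x:s_f(x)=\infty\}.
$$

\begin{definition}
We call $f$ a \emph{witness function} for $\Lambda$ if neither $C(f,\Lambda)$ nor $D(f,\Lambda)$ is a null set. The set $\Lambda$ is \emph{type $2$} if it has a witness function, and \emph{type $1$} if it has none.
\end{definition}

Thus $\{\log n:n\ge1\}$ is type $2$, while $\bigcup_{k\ge1}(2^{-k}\mathbb N\cap[k,k+1))$ is type $1$ by Theorem 1 of \cite{BKM}. Many more examples are collected in the survey \cite{B}. The first question posed in \cite{BKM} was this.

\begin{question}
Does every type $2$ set have a witness function taking only the values $0$ and $1$?
\end{question}

It was settled by Buczolich, Hanson, Maga and V\'ertesy in Theorem 3.1 of \cite{BHMV1}.

\begin{theorem}\label{thBHMV}
If $\Lambda$ is type $2$, then there is an open set $G\subset\R$ such that $C(\one_G,\Lambda)$ and $D(\one_G,\Lambda)$ both have positive measure.
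\end{theorem}

This theorem is applied in \cite{BHMV1} and \cite{BHMV2}, and we know of no proof other than the original one. There the witness function is first made positive, then truncated, then rounded to powers of $2$, and then replaced by a step function with the help of a perturbation lemma from \cite{BKM}. The values of the step function serve as the probabilities of independent coin tosses. The two Borel--Cantelli lemmas and Fubini's theorem produce a measurable set, and a further modification makes it open.

In Section \ref{secwit} we prove Theorem \ref{thBHMV} without any of these steps. The function $f$ is not approximated, there is no probability space, and the set is open from the outset. Apart from monotone convergence, the only tool is Lebesgue's differentiation theorem.

One idea is retained from \cite{BHMV1}: we use intervals so short that the relevant translates of $\Lambda$ meet them at most once. Greedy choice guided by an exponential weight goes back to Erd\H os and Selfridge \cite{ES}. Our construction is a continuous relative of Young's oblivious rounding \cite{Y}, in which a fractional cover (here $f$) is needed only to analyse a greedy algorithm and not to run it. Extracting an inequality between weights from an exhaustion process is in the spirit of Nikishin \cite{N}. No result of these papers is used.

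Section \ref{secall} is not needed for Theorem \ref{thBHMV}. In it we show that the open set can be made to reproduce the whole convergence set of $f$, up to measure zero.

\section{Preliminaries}\label{secprel}

We use the conventions $2^{-\infty}=0$ and $0\cdot\infty=0$. All integrals are taken with respect to $\mu$. For a measurable set $A$ we write
$$
N_A(x)=s_{\one_A}(x)=\#\big((x+\Lambda)\cap A\big).
$$

\begin{lemma}\label{lemdual}
Let $\varphi\ge0$ be a bounded measurable function with bounded support. Then $\varphi^*(y)=\sum_{\lambda\in\Lambda}\varphi(y-\lambda)$ is locally bounded, and for every measurable $h\ge0$
\begin{equation}\label{eqdual}
\int_\R\varphi\, s_h=\int_\R\varphi^*h .
\end{equation}
\end{lemma}

\begin{proof}
On a bounded interval all but finitely many terms of $\varphi^*$ vanish identically. For \eqref{eqdual}, integrate term by term and substitute $y=x+\lambda$.
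\end{proof}

We recall Lebesgue's differentiation theorem \cite[Theorem 7.10]{R}: if $u$ is locally integrable, then for almost every $y$ the mean value of $u$ over an interval $I\ni y$ tends to $u(y)$ as $\mu(I)\to0$.

\section{Open sets give witness functions for type $2$}\label{secwit}

If $f$ is a witness function, then for large $k$ both of the sets
\begin{equation}\label{eqCD}
C_k=\{x\in[-k,k]:s_f(x)\le k\},\qquad D_k=\{x\in[-k,k]:s_f(x)=\infty\}
\end{equation}
have positive measure. Hence Theorem \ref{thBHMV} is contained in the following statement.

\begin{theorem}\label{thmain}
Let $f:\R\to[0,\infty)$ be measurable, and let $C$ and $D$ be bounded measurable sets such that $s_f$ is bounded on $C$ and infinite on $D$. Then there is an open set $G$ with $N_G<\infty$ a.e.\ on $C$ and $N_G=\infty$ a.e.\ on $D$.
\end{theorem}

\begin{proof}
To each bounded open set $V$ we assign the finite number
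$$
\Phi(V)=\int_C N_V+\int_D 2^{-N_V}.
$$
Let $I_1,I_2,\dots$ be a list of the bounded open intervals with rational endpoints. Starting from $G_0=\emptyset$, put
$$
G_n=\begin{cases}
G_{n-1}\cup I_n&\text{if }\Phi(G_{n-1}\cup I_n)<\Phi(G_{n-1}),\\
G_{n-1}&\text{otherwise,}
\end{cases}
$$
and let $G=\bigcup_n G_n$. This set is open.

\begin{claim}\label{clC}
$N_G<\infty$ almost everywhere on $C$.
\end{claim}

\begin{proof}
We have $\int_C N_{G_n}\le\Phi(G_n)\le\Phi(\emptyset)=\mu(D)$ for all $n$. By monotone convergence, $\int_C N_G\le\mu(D)<\infty$.
\end{proof}

\begin{claim}\label{clD}
$N_G=\infty$ almost everywhere on $D$.
\end{claim}

\begin{proof}
Call an interval $I$ \emph{short} if $N_I\le1$ on $D$. Every sufficiently small interval around a given point $y$ is short. Indeed, only finitely many $\lambda\in\Lambda$ move some point of $D$ into $(y-1,y+1)$, and it suffices that $I\subset(y-1,y+1)$ be shorter than the gaps between them.

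Put $\psi=2^{-N_G-1}\one_D$. We show that every short interval $I=I_n$ of our list satisfies
\begin{equation}\label{eqkey}
\int_\R\psi\,N_{I\setminus G}\le\int_C N_I .
\end{equation}
If $I\subset G$, the left side is $0$. Otherwise $I$ was rejected at step $n$. Write $V=G_{n-1}$. Since $N_{V\cup I}=N_V+N_{I\setminus V}$, and $N_{I\setminus V}$ is $0$ or $1$ on $D$, we get
$$
0\le\Phi(V\cup I)-\Phi(V)=\int_C N_{I\setminus V}-\int_D2^{-N_V-1}N_{I\setminus V}
\le\int_C N_I-\int_\R\psi\,N_{I\setminus G},
$$
the last step because $V\subset G$. This is \eqref{eqkey}.

By \eqref{eqdual}, inequality \eqref{eqkey} says that $\int_I\psi^*\one_{\R\setminus G}\le\int_I(\one_C)^*$. Dividing by $\mu(I)$ and shrinking $I$ to a point, we obtain from the differentiation theorem that
$$
\psi^*\one_{\R\setminus G}\le(\one_C)^*\quad\text{almost everywhere.}
$$
Hence, with $h=f\one_{\R\setminus G}$, two more applications of \eqref{eqdual} give
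\begin{equation}\label{eqfin}
\int_\R\psi\,s_h=\int_\R\psi^*h\le\int_\R(\one_C)^*f=\int_C s_f<\infty .
\end{equation}
Now suppose that $x\in D$ and $N_G(x)<\infty$. Then $\psi(x)>0$. Moreover $s_h(x)=\infty$, as this series comes from the divergent series $s_f(x)$ by deleting finitely many terms. By \eqref{eqfin} such points $x$ form a null set.
\end{proof}

Claims \ref{clC} and \ref{clD} prove Theorem \ref{thmain}, and with it Theorem \ref{thBHMV}.
\end{proof}

\section{Keeping the whole convergence set}\label{secall}

Like the argument in \cite{BHMV1}, Theorem \ref{thmain} controls bounded parts of the convergence and divergence sets. This restriction can be removed by joining bounded pieces of the open sets it provides. Below, $A-\Lambda$ denotes the set of those $x$ for which $x+\Lambda$ meets $A$.

\begin{theorem}\label{thall}
For every measurable $f:\R\to[0,\infty)$ there is an open set $G$ such that $C(\one_G,\Lambda)=C(f,\Lambda)$ and $D(\one_G,\Lambda)=D(f,\Lambda)$ up to null sets.
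\end{theorem}

\begin{proof}
For $k=1,2,\dots$ let $U_k$ be the open set given by Theorem \ref{thmain} for the sets $C_k$ and $D_k$ in \eqref{eqCD}. The set $(x+\Lambda)\cap U_k$ is finite for a.e.\ $x\in C_k$, and unbounded from above for a.e.\ $x\in D_k$. Since $C_k$ and $D_k$ have finite measure, we can choose first $a_k\ge k$ and then $b_k>a_k$ so large that $V_k=U_k\cap(a_k,b_k)$ satisfies
$$
\mu\big(C_k\cap(V_k-\Lambda)\big)<2^{-k},\qquad
\mu\big(D_k\setminus(V_k-\Lambda)\big)<2^{-k}.
$$
These bounds are summable, so almost every $x$ lies in only finitely many of the sets measured here. Fix such an $x$, and let $G=\bigcup_kV_k$.

If $s_f(x)<\infty$, then $x\in C_k$ for all large $k$. Thus $x+\Lambda$ meets only finitely many of the bounded sets $V_k$, and $N_G(x)<\infty$.

If $s_f(x)=\infty$, then $x\in D_k$ for all large $k$. Thus $x+\Lambda$ meets $V_k\subset(k,\infty)$ for all large $k$, and $N_G(x)=\infty$.
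\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Z. Buczolich, Almost everywhere convergence questions of series of translates of non-negative functions, \emph{Real Anal. Exchange} \textbf{48} (2023), no.~1; arXiv:2209.12056.

\bibitem{BHMV1} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, Random constructions for translates of non-negative functions, \emph{J. Math. Anal. Appl.} \textbf{468} (2018), 491--505; arXiv:1804.10408.

\bibitem{BHMV2} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, Type 1 and 2 sets for series of translates of functions, \emph{Acta Math. Hungar.} \textbf{158} (2019), 271--293; arXiv:1805.12419.

\bibitem{BKM} Z. Buczolich, J.-P. Kahane and R. D. Mauldin, On series of translates of positive functions, \emph{Acta Math. Hungar.} \textbf{93} (2001), 171--188.

\bibitem{BM} Z. Buczolich and R. D. Mauldin, On the convergence of $\sum_{n=1}^\infty f(nx)$ for measurable functions, \emph{Mathematika} \textbf{46} (1999), 337--341.

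\bibitem{ES} P. Erd\H os and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} \textbf{14} (1973), 298--301.

\bibitem{H} J. A. Haight, A linear set of infinite measure with no two points having integral ratio, \emph{Mathematika} \textbf{17} (1970), 133--138.

\bibitem{N} E. M. Nikishin, Resonance theorems and superlinear operators, \emph{Russian Math. Surveys} \textbf{25} (1970), no.~6, 125--187.

\bibitem{R} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{W} H. von Weizs\"acker, Diplomarbeit, Universit\"at M\"unchen, 1970.

\bibitem{Y} N. E. Young, Randomized rounding without solving the linear program, \emph{Proc. Sixth ACM--SIAM Symposium on Discrete Algorithms} (1995), 170--178; arXiv:cs/0205036.

\end{thebibliography}

\end{document}
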